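\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sym}{sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title{Almost all matroids are asymmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Mayhew, Newman, Welsh, and Whittle that asymptotically almost all matroids are asymmetric. Of the $m(n)$ matroids on $n$ elements, at most $m(n)^{8/9+o(1)}$ have a non-trivial automorphism, and for almost all $n$ the correct exponent is $1/2$. We also prove the conjecture within each rank from $3$ to $n-3$.
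\end{abstract}

\maketitle

\section{Introduction}

The permutations of the ground set of a matroid $M$ that take bases to bases form its \emph{automorphism group} $\Aut(M)$. We call $M$ \emph{asymmetric} if this group is trivial, and \emph{symmetric} if it is not.

Let $m(n)$ count the matroids on $[n]=\{1,\ldots,n\}$, and let $\sym(n)$ count the symmetric ones. A property holds for \emph{asymptotically almost all} matroids if only $o(m(n))$ matroids on $[n]$ lack it. Mayhew, Newman, Welsh, and Whittle~\cite{MNWW} proposed the following, in an equivalent form for unlabelled matroids.

\begin{conjecture}\label{conj:main}
$\sym(n)/m(n)\to0$ as $n\to\infty$.
\end{conjecture}

Pendavingh and van der Pol~\cite{Sym} proved the analogous statement for sparse paving matroids. For general matroids they showed that $\Aut(M)$ is almost always either trivial or generated by a transposition, and that $\liminf \sym(n)/m(n)=0$. We exclude the transpositions, and obtain the conjecture with a power saving.

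\begin{theorem}\label{thm:main}
$\sym(n)\le m(n)^{8/9+o(1)}$. In particular, Conjecture~\ref{conj:main} is true.
\end{theorem}

Since $n!=m(n)^{o(1)}$, the same bound holds for isomorphism classes. Almost all matroids have rank near $n/2$, so Theorem~\ref{thm:main} says nothing about the other ranks. These are covered by our second result, in which $m(n,r)$ counts the matroids of rank $r$ on $[n]$.

\begin{theorem}\label{thm:ranks}
Uniformly for $3\le r\le n-3$, the proportion of symmetric matroids among the matroids of rank $r$ on $[n]$ tends to $0$, and these $m(n,r)$ matroids fall into $(1+o(1))m(n,r)/n!$ isomorphism classes.
\end{theorem}

The range is best possible: for $n\ge4$, every matroid of rank or corank at most $2$ is symmetric. Our third result determines the optimal exponent in Theorem~\ref{thm:main} for almost all $n$.

\begin{theorem}\label{thm:half}
For all $n\ge2$ we have $\sym(n)\ge\sqrt{m(n)/2}$. For each $\varepsilon>0$, all but $O_\varepsilon(\log x)$ of the integers $n\le x$ satisfy $\sym(n)\le m(n)^{1/2+\varepsilon}$.
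\end{theorem}

We have not been able to remove the exceptional values of $n$; see Section~\ref{ss:exceptions}. Without any exceptions, Theorems~\ref{thm:main} and~\ref{thm:half} show that a random matroid on $[n]$ is symmetric with probability $2^{-\Theta(2^n/n^{3/2})}$.

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$, and $\rk$ denotes the rank function of a matroid. Let $\MM(n,r)$ be the set of matroids of rank $r$ on $[n]$, and let $s(n,r)$ count its sparse paving members. For $\pi\in S_n$, let $m(n,r;\pi)$ count the $M\in\MM(n,r)$ with $\pi\in\Aut(M)$, and put $m(n;\pi)=\sum_r m(n,r;\pi)$. By duality, these numbers do not change if $r$ is replaced by $n-r$. Throughout,
\[
N=\binom nr\qquad\text{and}\qquad L=\frac1n\binom nr .
\]
In asymptotic statements $r$ and $\pi$ may depend on $n$, and $n$ may tend to infinity along a subsequence.

\subsection{The Johnson graph}

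The vertices of the \emph{Johnson graph} $J(n,r)$ are the $r$-subsets of $[n]$, and the neighbours of $X$ are the sets $X-x+y$ with $x\in X$ and $y\notin X$. For a set $A$ of vertices, $i(A)$ denotes the number of stable sets contained in $A$. For $0<r<n$, the stable sets of $J(n,r)$ are exactly the sets of non-bases of the sparse paving matroids in $\MM(n,r)$; see~\cite{BPP}.

Graham and Sloane~\cite{GS} observed that $X\mapsto\sum_{x\in X}x \pmod n$ is a proper colouring of $J(n,r)$. So any $k$ vertices include a stable set of size at least $k/n$, and
\begin{equation}\label{eq:GS}
\log m(n,r)\ge\log s(n,r)\ge L\qquad(0<r<n).
\end{equation}

Let $X$ be a non-basis of $M\in\MM(n,r)$, that is, a dependent $r$-set. The set of pairs $(x,y)$ for which $X-x+y$ is a basis is a product $C\times D$, which we call the \emph{pattern} of $M$ at $X$. Indeed, it is empty if $\rk(X)\le r-2$. Otherwise $C$ is the unique circuit in $X$, and $D=[n]\setminus\cl(X)$.

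Call a set of vertices \emph{sparse} if it induces a subgraph of maximum degree at most $\sqrt r$.

\begin{lemma}\label{lem:sparse}
Let $r\le n/2$ and $r\to\infty$, and let $A$ be sparse. Let $T\subseteq S\subseteq[n]$ with $|S|$ bounded, and let $V_T$ consist of the $r$-sets $X$ with $X\cap S=T$. Then $|A\cap V_T|\le(1+o(1))|V_T|/(n-r)$. In particular, $|A|\le(1+o(1))N/(n-r)$.
\end{lemma}

\begin{proof}
For $X\in A\cap V_T$, at least $r-|T|-\sqrt r$ of the sets $X-x$ with $x\in X\setminus S$ lie in no other member of $A$. The total number of $(r-1)$-sets that meet $S$ in $T$ is $(1+o(1))|V_T|\,r/(n-r)$.
\end{proof}

\subsection{Matroid enumeration}

We use two known upper bounds. Bansal, Pendavingh, and van der Pol~\cite{BPP} proved that
\begin{equation}\label{eq:BPP}
\log m(n)\le\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor}.
\end{equation}
Pendavingh and van der Pol~\cite{Fixed} proved that $\log m(n,r)\le \frac N{n-r+1}\log(\mathrm e(n-r+1))$ for $r\ge3$ and $n\ge r+12$. Together with the elementary bound $m(n,2)\le(n+1)^n$, this gives
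\begin{equation}\label{eq:crude}
\log m(n,r)=O(L\log n)\qquad(2\le r\le n/2).
\end{equation}

Let $\MM^\circ(n,r)$ consist of the members of $\MM(n,r)$ with neither loops nor coloops.

\begin{lemma}\label{lem:loops}
For $0<r<n$ there is a map $M\mapsto M^\circ$ from $\MM(n,r)$ to $\MM^\circ(n,r)$, with fibres of size at most $2^{n+1}$, such that $\Aut(M)\subseteq\Aut(M^\circ)$.
\end{lemma}

\begin{proof}
If the set $Z$ of loops of $M$ is non-empty, replace these loops by coloops and truncate to rank $r$. The result has no loops or coloops, and together with $Z$ it determines $M$. If $M$ has coloops but no loops, apply the dual operation. Otherwise put $M^\circ=M$.
\end{proof}

A set of hyperplanes of $M\in\MM(n,r)$ is a \emph{linear subclass} if, whenever two of its members meet in a flat of rank $r-2$, it includes all hyperplanes containing that flat. Crapo~\cite{Crapo} showed that the linear subclasses are in bijection with the rank-preserving extensions of $M$ by a new element. Call a set of hyperplanes \emph{scattered} if no two of them meet in a flat of rank $r-2$. Every subset of a scattered set is a linear subclass, which proves the following.

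\begin{lemma}\label{lem:crapo}
If $\mu$ members of $\MM(n,r)$ each have a scattered set of at least $t$ hyperplanes, then $m(n+1,r)\ge 2^t\mu$.
\end{lemma}

\subsection{Slices}\label{ss:slices}

Fix $S\subseteq[n]$. The \emph{slice} of $M$ at $T\subseteq S$ is the function $Y\mapsto\rk(Y\cup T)$ on the subsets of $[n]\setminus S$. It is determined by $\rk(T)$ and the minor $M/T\setminus(S\setminus T)$, so there are at most $(|T|+1)\,m(n-|S|)$ possibilities for it. Taking $|S|=1$ gives $m(n)\le2m(n-1)^2$. Hence
\[
u(n):=2^{-n}\log(2m(n))
\]
is non-increasing. If $|S|\le K$, and the members of a class $\mathcal M$ of matroids on $[n]$ are distinguished by their slices at a fixed collection of at most $\theta2^{|S|}$ sets, where $\theta\le1$, then
\begin{equation}\label{eq:slices}
\log|\mathcal M|\le\theta\,2^n u(n-K)+O_K(1).
\end{equation}

An automorphism $\pi$ makes slices redundant in two ways. First, if $\pi(S)=S$, then the slice at $T$ determines the slice at $\pi(T)$. Second, let $\pi(Y)=Y$, let $O$ be an orbit of $\pi$ disjoint from $Y$, and let $e\in O$. Then
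\begin{equation}\label{eq:rank}
\begin{aligned}
\rk(Y+e)&=\min\{\rk(Y)+1,\ \rk(Y\cup O)\},\\
\rk((Y\cup O)-e)&=\min\{\rk(Y)+|O|-1,\ \rk(Y\cup O)\}.
\end{aligned}
\end{equation}
This is because $Y$ spans all elements of $O$ or none, and because all elements of $O$ or none are coloops of $M|(Y\cup O)$. Taking $S$ to be the support of $\pi$, we obtain the next lemma. For transpositions, the reduction to two minors appears in~\cite[Section~4.1]{Sym}.

\begin{lemma}\label{lem:short}
Let $\pi\in\Aut(M)$ have support $S$. If $\pi$ is a transposition or a $3$-cycle, then $M$ is determined by its slices at $\emptyset$ and $S$. If $\pi=(a,b)(c,d)$, then $M$ is determined by its slices at the six sets $\emptyset$, $\{a,b\}$, $\{c,d\}$, $\{a,c\}$, $\{a,d\}$, and $S$.
\end{lemma}

\section{Proofs}

\subsection{Outline of the proofs}

Theorems~\ref{thm:main} and~\ref{thm:ranks} rest on the following three statements.

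\begin{theorem}\label{thm:three}
Let $r\le n/2$ and $r/n\to\rho>0$, and let $\pi$ move at least three elements. Then $\log m(n,r;\pi)\le\log m(n,r)-\Omega(L)$. If $\rho=1/2$, then also $\log m(n,r;\pi)\le(8/9+o(1))\log m(n)$.
\end{theorem}

\begin{theorem}\label{thm:two}
Both conclusions of Theorem~\ref{thm:three} also hold when $\pi$ is a transposition.
\end{theorem}

\begin{theorem}\label{thm:small}
If $3\le r=o(n)$, then $\sum_{\pi\ne\id}m(n,r;\pi)=o(m(n,r))$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, choose $r\le n/2$ and $\pi\ne\id$ maximising $m(n,r;\pi)$, so that $\sym(n)\le(n+1)!\,m(n,r;\pi)$. It suffices to consider subsequences on which $r/n$ has a limit $\rho$. If $\rho<1/2$, then $\log m(n,r)\le N=o(\log m(n))$ by~\eqref{eq:GS}. If $\rho=1/2$, then Theorems~\ref{thm:three} and~\ref{thm:two} apply.

Passing to subsequences in the same way, the three theorems give $\sum_{\pi\ne\id}m(n,r;\pi)=o(m(n,r))$ uniformly for $3\le r\le n/2$. Duality and Burnside's lemma now yield Theorem~\ref{thm:ranks}.

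The decisive step is Theorem~\ref{thm:two}. A matroid fixed by $(e,f)$ is essentially a pair of matroids on $n-2$ elements, and such pairs are about as numerous as pairs of stable sets. On average, one of these stable sets obstructs at most about half of the $r$-sets that contain exactly one of $e$ and $f$. After independent random relabellings of the two stable sets, about a quarter of those $r$-sets therefore remain available as further non-bases.

Section~\ref{ss:tame} compares matroids with stable sets. The three theorems are proved in Sections~\ref{ss:three}--\ref{ss:small}, and Theorem~\ref{thm:half} in Section~\ref{ss:half}.

\subsection{Tame families}\label{ss:tame}

For a non-empty family $\CC\subseteq\MM^\circ(n,r)$, let $A(\CC)$ consist of the $r$-sets that are bases of some, but not all, members of $\CC$. We call $\CC$ \emph{tame} if $A(\CC)$ is sparse. Non-empty subfamilies of a tame family are tame.

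The next lemma uses the procedure of Kleitman and Winston~\cite{KW}, as adapted to matroids in~\cite{BPP,Compare}. The error terms in those papers are suited to ranks near $n/2$. The first half of the proof adds a cheaper description of patterns, which allows us to reach other ranks.

\begin{lemma}\label{lem:partition}
If $n^{1/8}\le r\le n/2$, then $\MM^\circ(n,r)$ has a partition into $2^{o(L)}$ tame families.
\end{lemma}

\begin{proof}
Call a circuit \emph{short} if it has at most $r/2$ elements, and a hyperplane \emph{heavy} if the restriction to it has at least $n^4$ bases. The \emph{profile} of $M$ lists the short circuits and heavy hyperplanes of $M$ and of $M^*$. There are at most $2^{-\Omega(r)}N=o(L)$ sets of size at most $r/2$. Each of $M$ and $M^*$ has at most $\binom n{r\pm1}/n^4\le L/n^2$ heavy hyperplanes. So there are $2^{o(L)}$ profiles. Fix one.

We claim that at each $r$-set $X$ at most $n^{80}+1$ patterns are now possible. Suppose that $\rk(X)=r-1$, and let $H=\cl(X)$. If $H$ is heavy, then it can be read from the profile. Otherwise take a basis $Y\subseteq X$ of $H$, and a maximal $T\subseteq H\setminus Y$ such that $Y\cup T$ contains no short circuit.

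If $|T|\ge40$, then add $40$ elements of $T$ to $Y$, and delete $40$ elements one at a time, each from a circuit of what remains. This produces at least $(r/2)^{40}/40!\ge n^4$ bases of $H$ for large $n$, a contradiction. So $|T|<40$. By maximality, $H$ consists of $X\cup T$ and the elements $z$ that lie in a short circuit contained in $(X\cup T)+z$. Hence there are at most $n^{40}$ possibilities for $H$. The same argument for $M^*$ and $[n]\setminus X$ leaves at most $n^{40}$ possibilities for the circuit in $X$. This proves the claim.

Given $M$, let $A$ initially be the whole vertex set of $J(n,r)$. While $A$ is not sparse, take the lexicographically first vertex $X$ of maximum degree in the subgraph induced by $A$. If $X$ is a basis, remove it from $A$. If not, \emph{record} $X$ together with its pattern, and remove $X$ and its neighbours from $A$. The set of records determines the whole run, and it determines which of the removed vertices are bases. So the matroids with a given profile and a given set of records form a tame family.

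It remains to count the sets of records. Let $d(Y)$ be the number of members of $A$ containing the $(r-1)$-set $Y$. While $|A|\ge4L$, the Cauchy--Schwarz inequality shows that the average degree in $A$ is
\[
\frac1{|A|}\sum_Y d(Y)(d(Y)-1)\ge\frac{r^2|A|}{\binom n{r-1}}-r\ge\frac{r|A|}{2L}-r\ge\frac{r|A|}{4L}.
\]
Each record then multiplies $|A|$ by at most $1-r/(4L)$, so this phase makes at most $1+(4L/r)\ln n$ records. At most $4L/\sqrt r$ are made afterwards. For large $n$ there are thus at most $q:=5L/\sqrt r$ records, chosen from at most $N(n^{80}+1)\le qn^{O(1)}$ possibilities. This gives $2^{O(q\log n)}=2^{o(L)}$ sets of records.
\end{proof}

The use of rows and columns in the following proof comes from~\cite{Compare}.

\begin{lemma}\label{lem:local}
Let $2\le r\le n/2$, let $\CC$ be tame, and let $X\in A(\CC)$. All members of $\CC$ in which $X$ is a non-basis have the same pattern at $X$. If $X$ has no neighbour in $A(\CC)$, then every neighbour of $X$ is a basis of every member of $\CC$.
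\end{lemma}

\begin{proof}
Arrange the neighbours $X-x+y$ in rows indexed by $x$ and columns indexed by $y$. Call a row or column \emph{clean} if it avoids $A(\CC)$. There are a clean row and a clean column, since $\sqrt r<r\le n-r$.

Some $M'\in\CC$ has $X$ as a basis. As $M'$ has no loops or coloops, every row and every column contains a basis of $M'$. Let $X$ be a non-basis of $M\in\CC$, with pattern $C\times D$. On a clean row $x$, the matroids $M$ and $M'$ agree. Therefore $x\in C$, and $D$ is the set of $y$ for which $X-x+y$ is a basis of $M'$. In the same way a clean column has its index in $D$ and determines $C$. Both assertions follow.
\end{proof}

Call two members of $A(\CC)$ equivalent if they are bases of the same members of $\CC$, and call the equivalence classes \emph{blocks}. As in~\cite{Bases,Sym}, we exploit the fact that one matroid may be encoded by many stable sets.

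\begin{lemma}\label{lem:blocks}
Let $2\le r\le n/2$, let $\CC$ be tame, let $A=A(\CC)$, and let $b$ be the number of blocks of size~$1$. Then $|\CC|\le i(A)$, and
\[
2\log|\CC|\le\log i(A)+0.293\,|A|+0.707\,b.
\]
\end{lemma}

\begin{proof}
Each $M\in\CC$ is determined by the set $\mathcal Q(M)$ of blocks that consist of non-bases of $M$. If $X,X'\in A$ are adjacent non-bases of $M$, then Lemma~\ref{lem:local}, applied at $X$ and at $X'$, shows that they are equivalent. So choosing one vertex from each block in $\mathcal Q(M)$ gives a stable set, and this stable set determines $M$. With $w(M)=\prod_{Q\in\mathcal Q(M)}|Q|$, we obtain $|\CC|\le\sum_M w(M)\le i(A)$. Moreover
\[
\sum_{M\in\CC}\frac1{w(M)}\le\prod_{\text{blocks }Q}\Bigl(1+\frac1{|Q|}\Bigr)\le2^b\,(3/2)^{(|A|-b)/2}.
\]
The product of the two sums is at least $|\CC|^2$, and $\frac12\log\frac32<0.293$.
\end{proof}

\begin{corollary}\label{cor:container}
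If $n^{1/8}\le r\le n-n^{1/8}$, then there is a set $A$ of vertices of $J(n,r)$ with
\[
|A|\le\frac{(1+o(1))N}{\max\{r,n-r\}}\qquad\text{and}\qquad\log m(n,r)\le\log i(A)+o(L)\le|A|+o(L).
\]
\end{corollary}

\begin{proof}
By duality and complementation we may assume $r\le n/2$. Take $A=A(\CC)$ for the largest family $\CC$ in Lemma~\ref{lem:partition}, and apply Lemmas~\ref{lem:sparse}, \ref{lem:loops}, and~\ref{lem:blocks}.
\end{proof}

\subsection{Permutations with larger support}\label{ss:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:partition}, the members of $\MM^\circ(n,r)$ fixed by $\pi$ can be partitioned into $2^{o(L)}$ tame families. For each such family $\CC$ and each $X\in A(\CC)$, the set $\pi(X)$ lies in the block of $X$. So a block of size $1$ consists of a set fixed by $\pi$.

Suppose that $\pi$ has $n-d$ cycles, including fixed points. Then $d\ge2$, and the pairs $\{a,\pi(a)\}$ include a forest with $d$ edges. Select two or three edges of this forest, and let $\phi$ be the proportion of $r$-sets that contain both ends or neither end of each selected edge. Every set fixed by $\pi$ has this property. Lemma~\ref{lem:sparse} therefore gives $b\le(\phi+o(1))L/(1-\rho)$, as well as $|A(\CC)|\le(1+o(1))L/(1-\rho)$. By Lemmas~\ref{lem:loops} and~\ref{lem:blocks},
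\begin{equation}\label{eq:CS}
2\log m(n,r;\pi)\le\log m(n,r)+\frac{0.293+0.707\phi+o(1)}{1-\rho}\,L.
\end{equation}

First select two edges, and put $v=\rho(1-\rho)$, so that $\rho/2\le v\le1/4$. Up to $o(1)$, the proportion $\phi$ equals $1-3v$ if the edges meet, and $(1-2v)^2\le1-3v$ if they do not. The coefficient of $L$ in~\eqref{eq:CS} is then at most
\[
\frac{1-1.06\rho}{1-\rho}+o(1)\le1-0.06\rho+o(1).
\]
As $L\le\log m(n,r)$, the first conclusion follows.

Now let $\rho=1/2$. If $d\ge3$, select three edges. Then $\phi\to1/8$, and the coefficient of $L$ is eventually less than $7/9$, as required. If $d=2$, then $\pi$ is a $3$-cycle or a product of two disjoint transpositions. By Lemma~\ref{lem:short}, \eqref{eq:BPP}, and~\eqref{eq:GS},
\[
\log m(n;\pi)\le\max\{2\log m(n-3),\,6\log m(n-4)\}+O(1)\le(3/4+o(1))\log m(n).\qedhere
\]
\end{proof}

\subsection{Transpositions}\label{ss:two}

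\begin{lemma}\label{lem:growth}
If $r/n\to\rho\in(0,1)$, then
\begin{align}
\log s(n,r)&\ge\log m(n-2,r)+\log m(n-2,r-2)+\bigl(\tfrac12\rho(1-\rho)-o(1)\bigr)L,\label{eq:g1}\\
\log s(n,r)&\ge\log m(n-1,r)+\bigl(\tfrac12\rho-o(1)\bigr)L,\label{eq:g2}\\
\log s(n,r)&\ge\log m(n-1,r-1)+\bigl(\tfrac12(1-\rho)-o(1)\bigr)L.\label{eq:g3}
\end{align}
\end{lemma}

\begin{proof}
Put $e=n-1$ and $f=n$. Let $A_0$ and $A_2$ be the sets that Corollary~\ref{cor:container} provides in $J(n-2,r)$ and $J(n-2,r-2)$. Independently for $j=0,2$, choose a uniformly random permutation $\sigma_j$ of $[n-2]$, and then a uniformly random stable subset $I_j$ of $\sigma_j(A_j)$.

Deleting a vertex from a stable set leaves a stable set. So, given $\sigma_j$, each vertex of $\sigma_j(A_j)$ lies in $I_j$ with probability at most $1/2$. Hence any fixed $(r-j)$-subset of $[n-2]$ lies in $I_j$ with probability at most
\[
\frac{|A_j|}{2\binom{n-2}{r-j}}\le\frac{1+o(1)}{2\max\{r,n-r\}}.
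\]
Call an $(r-1)$-set $Y\subseteq[n-2]$ \emph{free} if it lies in no member of $I_0$ and contains no member of $I_2$. The set $Y$ has $n-r-1$ supersets of size $r$ in $[n-2]$, and $r-1$ subsets of size $r-2$. Each of the two conditions thus holds with probability at least $1/2-o(1)$, and they are independent. So the number $\Phi$ of free sets satisfies
\[
\mathbb E\,\Phi\ge\bigl(\tfrac14-o(1)\bigr)\binom{n-2}{r-1}=\bigl(\tfrac14\rho(1-\rho)-o(1)\bigr)N.
\]

The set $I=I_0\cup\{Z+e+f:Z\in I_2\}$ is stable in $J(n,r)$. If $Y$ is free, then neither $Y+e$ nor $Y+f$ has a neighbour in $I$. These $2\Phi$ vertices include a stable set of size at least $2\Phi/n$, and any subset of it can be added to $I$. The resulting stable set determines $I_0$, $I_2$, and the added subset. So for every value of $(\sigma_0,\sigma_2)$,
\[
s(n,r)\ge i(A_0)\,i(A_2)\,\mathbb E\bigl[2^{2\Phi/n}\bigm|\sigma_0,\sigma_2\bigr].
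\]
Averaging over $(\sigma_0,\sigma_2)$ and applying Jensen's inequality proves~\eqref{eq:g1}.

For~\eqref{eq:g2}, choose only $I_0$, this time in $J(n-1,r)$. An $(r-1)$-set $Y\subseteq[n-1]$ lies in no member of $I_0$ with probability at least $1/2-o(1)$, and then $Y+f$ has no neighbour in $I_0$. There are $\binom{n-1}{r-1}=(\rho+o(1))N$ sets $Y$, and we conclude as before. Finally, \eqref{eq:g3} is the dual of~\eqref{eq:g2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\pi=(e,f)$ be an automorphism of $M\in\MM(n,r)$. If $\{e,f\}$ is independent and coindependent, then by Lemma~\ref{lem:short} $M$ is determined by $M\setminus\{e,f\}$ and $M/\{e,f\}$, which have ranks $r$ and $r-2$. If $\{e,f\}$ is dependent, then it is a pair of loops or a parallel pair. In that case $M$ is determined by $M\setminus f$, which has rank $r$. The codependent case is dual. Thus
\[
m(n,r;\pi)\le m(n-2,r)\,m(n-2,r-2)+m(n-1,r)+m(n-1,r-1).
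\]
Applying Lemma~\ref{lem:growth} to each of the three terms gives
\[
\log m(n,r;\pi)\le\log s(n,r)-\bigl(\tfrac12\rho(1-\rho)-o(1)\bigr)L,
\]
which implies the first conclusion. If $\rho=1/2$, then each of the three terms is at most $2^{(1+o(1))L}$ by Corollary~\ref{cor:container}. Therefore
\[
\log m(n)\ge\log m(n,r;\pi)+\bigl(\tfrac18-o(1)\bigr)L\ge\bigl(\tfrac98-o(1)\bigr)\log m(n,r;\pi).\qedhere
\]
\end{proof}

\subsection{Matroids of small rank}\label{ss:small}

In small rank, we show that an extra element contributes more choices than an automorphism would allow. Write
\[
g(n,r)=\log m(n+1,r)-\log m(n,r)\qquad\text{and}\qquad B=\binom n{r-1}.
\]
For $r=o(n)$ we have $rL=(1-o(1))B$. The next proof describes a matroid by its truncation and a family of sets that generate its hyperplanes, an idea taken from~\cite{Fixed}.

\begin{lemma}\label{lem:low}
If $3\le r\le n^{1/7}$, then $g(n,r)=\Omega\bigl(B/(nr^5\log^4n)\bigr)$.
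\end{lemma}

\begin{proof}
Put $\tau=\lceil100r\log n\rceil$. We first show that almost all $M\in\MM(n,r)$ have more than $B/\tau^2$ hyperplanes.

In each hyperplane $H$, extend a basis of $H$ to a maximal set $U_H\subseteq H$ all of whose $(r-1)$-subsets are independent. By maximality, $H$ is the union of the closures of the $(r-2)$-subsets of $U_H$. These closures can be read from the truncation of $M$ to rank $r-1$. So $M$ is determined by its truncation and the sets $U_H$.

No $(r-1)$-set lies in two of the sets $U_H$, so $\sum_H\binom{|U_H|}{r-1}\le B$. If $|U_H|>\tau$, then $\binom{|U_H|}{r-1}\ge\binom{|U_H|}2\ge\tau|U_H|/2$. Hence $\sum_H|U_H|\le3B/\tau$ whenever $M$ has at most $B/\tau^2$ hyperplanes. List the elements of the sets $U_H$, marking the last element of each set. This shows that there are at most $(2n+1)^{3B/\tau}\le2^{L/2}$ possibilities for these sets. By~\eqref{eq:crude} there are $2^{o(L)}$ truncations. Comparison with~\eqref{eq:GS} proves the assertion.

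Now let $M$ have $h$ hyperplanes, where $B/\tau^2<h\le B$. Join two of them if they meet in a flat of rank $r-2$. There are at most $\binom n{r-2}$ such flats, each contained in at most $n-r+2$ hyperplanes. So the degrees in this graph sum to at most $(r-1)nB$. By Tur\'an's theorem, there is a scattered set of size at least
\[
\frac{h^2}{(r-1)nB+h}\ge\frac B{nr\tau^4}.
\]
Lemma~\ref{lem:crapo} completes the proof.
\end{proof}

\begin{lemma}\label{lem:middle}
If $n^{1/7}\le r=o(n)$, then $g(n,r)=\Omega(B/n)$.
\end{lemma}

\begin{proof}
Let $\mu=|\MM^\circ(n,r)|$, so that $\mu\ge2^{-n-1}m(n,r)\ge2^{(1-o(1))L}$. Partition $\MM^\circ(n,r)$ into $z=2^{o(L)}$ tame families, and discard those with fewer than $\mu/(4z)$ members.

For a remaining family $\CC$, take a maximal matching in $A=A(\CC)$, say with $\nu$ edges. By Lemmas~\ref{lem:blocks} and~\ref{lem:sparse},
\[
2^{(1-o(1))L}\le|\CC|\le i(A)\le2^{|A|}(3/4)^\nu\le2^{(1+o(1))L}(3/4)^\nu.
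\]
Thus $\nu=o(L)$. Split $\CC$ according to which of the $2\nu$ matched vertices are bases. At least $3\mu/4$ matroids now lie in $2^{o(L)}$ tame families $\CC'$ for which $A(\CC')$ is stable.

Within $\CC'$, a matroid is determined by its bases in $A(\CC')$, a set of size at most $(1+o(1))L$. The binary entropy of $1/3$ is less than $0.92$. So in total at most $2^{(0.92+o(1))L}=o(\mu)$ matroids have fewer than $L/3$ such bases, and at least $\mu/2$ matroids have $L/3$ or more.

If $X$ is such a basis, then all its neighbours are bases by Lemma~\ref{lem:local}. So each of its $(r-1)$-subsets is a hyperplane. Since $A(\CC')$ is stable, we find at least $rL/3$ distinct hyperplanes of size $r-1$. At least $rL/(3n)$ of them form a stable set in $J(n,r-1)$, and this set is scattered. Lemma~\ref{lem:crapo} gives $g(n,r)\ge rL/(3n)-n-2$.
\end{proof}

For $4\le r=o(n)$, the bound~\eqref{eq:crude} gives $\log m(n,r-2)+n\log n=O(Br\log n/n^2)$. If $r\ge n^{1/7}$, Corollary~\ref{cor:container} improves this to $O(Br/n^2)$. The last two lemmas therefore imply
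\begin{equation}\label{eq:dominates}
\log m(n,r-2)+n\log n=o(g(n,r))\qquad(4\le r=o(n)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
First let $r\ge4$. Suppose that $\pi\in\Aut(M)$ moves $a$. The bases avoiding $a$ determine the bases avoiding $\pi(a)$, and every other basis contains both elements. Hence
\[
m(n,r;\pi)\le(m(n-1,r)+1)(m(n-2,r-2)+1)\le4\,m(n,r)\,m(n-1,r-2)\,2^{-g(n-1,r)}.
\]
By~\eqref{eq:dominates}, this is $o(m(n,r)/n!)$.

Now let $r=3$, and suppose that $\pi$ moves $k\ge2$ elements. Put $j=\min\{\lceil k/3\rceil,\lfloor\sqrt n\rfloor\}$, so that $k\le2j\sqrt n$. Taking alternate elements of the cycles of $\pi$, we find a $j$-set $P$ disjoint from $\pi(P)$. If $\pi\in\Aut(M)$, then $M\setminus P$ determines $M\setminus\pi(P)$. It has rank at most $3$, so for large $n$ there are at most $2m(n-j,3)$ possibilities for it.

Each triple not covered by these two restrictions contains one of the $j^2$ pairs that meet both $P$ and $\pi(P)$. For each such pair, we either state that it is dependent or give the line that it spans. This line is the union of a flat of $M\setminus P$ and a flat of $M\setminus\pi(P)$, both of rank at most $2$. So there are at most $n^4+1\le n^5$ options per pair.

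At most $n^k$ permutations move exactly $k$ elements. By Lemma~\ref{lem:low}, their total contribution is at most
\[
2n^{k+5j^2}m(n-j,3)\le2\,m(n,3)\,2^{\,7j\sqrt n\log n-\Omega(jn/\log^4n)}=o(m(n,3)/n).
\]
Summing over $k$ completes the proof.
\end{proof}

\subsection{The exponent \texorpdfstring{$1/2$}{1/2}}\label{ss:half}

\begin{lemma}\label{lem:prime}
Let $\pi\in S_n$ have prime order $p$. If $p$ is odd, then $\log m(n;\pi)\le\frac38\,2^nu(n-16)+O(1)$. If $p=2$, then $\log m(n;\pi)\le\frac12(1+2^{-j})\,2^nu(n-2j)+O_j(1)$ for every fixed $j\ge1$.
\end{lemma}

\begin{proof}
In each case we choose a set $S$ and apply~\eqref{eq:slices}. When $\pi(S)=S$, one slice for each orbit of $\pi$ on the subsets of $S$ is enough.

Let $p=2$, and suppose that $\pi$ has $k$ cycles of length $2$. If $k\ge j$, let $S$ be the union of $j$ of them; there are $(4^j+2^j)/2$ orbits. If $k<j$, let $S$ be the support; there are $(4^k+2^k)/2$ orbits. Of these, the $k2^{k-1}$ orbits of sets that split exactly one cycle are redundant by~\eqref{eq:rank}. So in this case $\theta=1/2$ suffices.

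Let $p=3$. If $\pi$ is a $3$-cycle, then Lemma~\ref{lem:short} gives $\theta=1/4$. Otherwise let $S$ be the union of two $3$-cycles, whose $64$ subsets form $24$ orbits. If $5\le p\le13$, let $S$ be one $p$-cycle; there are $(2^p+2p-2)/p\le2^p/4$ orbits.

If $p\ge17$, take $a$ in the support, and let $S$ be the union of the eight pairs $\{\pi^{2i}(a),\pi^{2i+1}(a)\}$, $0\le i\le7$. A set containing one of these pairs is mapped by a power of $\pi$ to a set containing the first. So we need only the slices at sets that contain the first pair or contain none of the pairs. This gives $\theta=\frac14+(\frac34)^8<\frac38$.
\end{proof}

\begin{lemma}\label{lem:regular}
For fixed $K$ and $\delta>0$, only $O(\log x)$ integers $n\le x$ satisfy $u(n-K)>(1+\delta)u(n)$.
\end{lemma}

\begin{proof}
The numbers $\log(u(n-K)/u(n))$ with $K\le n\le x$ are non-negative, and their sum is at most $K\log(u(0)/u(\lfloor x\rfloor))$. By~\eqref{eq:GS}, $u(n)=\Omega(n^{-3/2})$.
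\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Extend each matroid on $[n-1]$ by an element $n$ parallel to $1$, or by a loop if $1$ is a loop. The extensions are distinct and symmetric, so
\begin{equation}\label{eq:lower}
\sym(n)\ge m(n-1)\ge\sqrt{m(n)/2}.
\end{equation}
Every symmetric matroid has an automorphism of prime order. For fixed $j\ge8$, Lemma~\ref{lem:prime} therefore gives
\begin{equation}\label{eq:upper}
\log\sym(n)\le\tfrac12(1+2^{-j})\,\frac{u(n-2j)}{u(n)}\,\log(2m(n))+O(n\log n).
\end{equation}
Choose $j$ large and $\delta$ small in terms of $\varepsilon$, and apply Lemma~\ref{lem:regular} with $K=2j$.
\end{proof}

\section{Final remarks}

\subsection{The automorphism group of a symmetric matroid}

Pendavingh and van der Pol~\cite[Section~4.3]{Sym} conjecture that, among the symmetric matroids, almost all have a single transposition as their only non-trivial automorphism. We do not settle this, but our estimates give two partial results.

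\begin{theorem}
There is a set $Z$ of integers with $|Z\cap[1,x]|=O(\log x)$ such that, as $n\to\infty$ outside $Z$, almost all symmetric matroids on $[n]$ have an automorphism group of order $2$.
\end{theorem}

\begin{proof}
A group of order at least $3$ has an element of odd prime order or a subgroup $\Gamma$ of order $4$. Lemma~\ref{lem:prime} covers the first case. If $\Gamma$ contains a product of two disjoint transpositions, then Lemma~\ref{lem:short} gives~\eqref{eq:slices} with $\theta=3/8$.

Otherwise the abelian group $\Gamma$ contains at most one transposition, and its other involutions have at least three $2$-cycles. From each involution choose three $2$-cycles, or its only one. Let $S$ be the union of the $\Gamma$-orbits containing the chosen cycles, so that $|S|\le36$. A transposition in $\Gamma$ fixes half of the subsets of $S$. Any other involution fixes at most an eighth, and so does an element of order $4$, whose square is an even involution. By Burnside's lemma, \eqref{eq:slices} applies with $\theta=\frac14(1+\frac12+\frac18+\frac18)=\frac7{16}$.

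There are at most $(n!)^2$ choices of $\Gamma$. So the number of matroids with $|\Aut(M)|\ge3$ has logarithm at most $\frac7{16}2^nu(n-36)+O(n\log n)$. On the other hand, $\log\sym(n)\ge\frac122^nu(n)-1$ by~\eqref{eq:lower}. Take $Z=\{n:u(n-36)>1.1\,u(n)\}$ and apply Lemma~\ref{lem:regular}.
\end{proof}

\begin{theorem}
For $4\le r\le n/10$, almost all symmetric members of $\MM(n,r)$ have a transposition as their only non-trivial automorphism.
\end{theorem}

\begin{proof}
Any other symmetric matroid has an automorphism $\pi$ that moves at least three elements. Either there are four distinct elements $a,b,\pi(a),\pi(b)$, or $\pi$ is a $3$-cycle $(a,b,c)$. In both cases, a set that no power of $\pi$ makes disjoint from $\{a,b\}$ contains one of at most four fixed pairs. Hence
\[
m(n,r;\pi)\le32\,m(n-2,r)\,m(n-2,r-2)^4.
\]
As in~\eqref{eq:lower}, at least $m(n-1,r)$ members of $\MM(n,r)$ are symmetric. It is thus enough to show that
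\[
g(n-2,r)-4\log m(n-2,r-2)-n\log n\to\infty.
\]
For $r=o(n)$ this follows from~\eqref{eq:dominates}. If $r/n\to\rho\in(0,1/10]$, then~\eqref{eq:g2} and Corollary~\ref{cor:container} bound the left-hand side below by $\bigl(\frac{\rho(1-\rho)}2-\frac{4\rho^2}{1-\rho}-o(1)\bigr)L$. This tends to infinity because $8\rho<(1-\rho)^2$.
\end{proof}

\subsection{The exceptional values of \texorpdfstring{$n$}{n}}\label{ss:exceptions}

By~\eqref{eq:lower} and~\eqref{eq:upper}, the estimate $\sym(n)=m(n)^{1/2+o(1)}$ holds along all integers $n$ if and only if the following is true.

\begin{conjecture}
$\log m(n)/\log m(n-1)\to2$ as $n\to\infty$.
\end{conjecture}

This would follow if $n\log m(n)/\binom n{\lfloor n/2\rfloor}$ has a limit, as the authors of~\cite{Sym} expect.

\end{document}
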